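\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}

\title{Logistic equation with sublinear boundary harvesting:\\
a short proof for the resonant case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Umezu's theorem on the positive solution set of a
diffusive logistic equation with a sublinear harvesting condition on the boundary,
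in the {\it resonant} case. All three regimes of the theorem are read off from one
two-sided estimate between the harvesting effort and the maximum of a solution.
The subcontinua come from a single application of the Leray--Schauder continuation
theorem, with no regularization of the problem. The method also shows that positive
solutions do not vanish on the boundary, and it determines the bifurcation point
in the borderline regime.
\end{abstract}

{\small\noindent\textbf{\textit{2020 Mathematics Subject Classification.}}
35J65, 35B32, 35B45, 92D40.}

\section{Introduction}

Let $\Omega\subset\mathbb{R}^N$, $N\geq1$, be a smooth bounded domain with outer
unit normal $\nu$, and let $0<q<1<p$. This paper concerns the problem
\begin{align}\label{p}
\begin{cases}
-\Delta u=u-u^p & \mbox{in } \Omega,\\
\frac{\partial u}{\partial\nu}=-\lambda u^q & \mbox{on } \dO,
\end{cases}
\end{align}
with a parameter $\lambda\geq0$. It describes a logistic fish population that is
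caught along the coast with effort $\lambda$, see \cite{GUU}.

Following \cite{U3}, we suppose that $p<\frac{N+2}{N-2}$ when $N>2$, and by a
{\it nonnegative solution} we mean a function $0\leq u\in H^1(\Omega)$, or the pair
$(\lambda,u)$, such that
\begin{align}\label{weak}
\int_\Omega\bigl(\nabla u\nabla\varphi-u\varphi+u^p\varphi\bigr)
+\lambda\int_{\dO}u^q\varphi=0,\quad \varphi\in H^1(\Omega).
\end{align}
The restriction on $p$ serves here only to make the integrals finite. Such a $u$ is
continuous in $\Ob$, and it is either zero or positive in $\Omega$ (see
Lemma~\ref{lem:T}). In the second case it is a {\it positive solution}. We write
$\cS$ and $\cP$ for the sets of nonnegative and of positive solutions
$(\lambda,u)$, and we put
\[
\cZ=\{(\lambda,0):\lambda\geq0\},\qquad \Gamma_0=\cZ\cup\{(0,u):u\geq0\}.
\]
Thus $\cS=\cP\cup\cZ$. These sets carry the topology of $[0,\infty)\times C(\Ob)$,
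and a {\it subcontinuum} is a nonempty closed connected subset.

The shape of $\cP$ depends on the first Dirichlet eigenvalue $\beta_\Omega$ of
$-\Delta$ in $\Omega$. Let $\phi$ be the corresponding positive eigenfunction, with
unit norm in $H^1(\Omega)$. By Hopf's lemma,
\[
h:=-\frac{\partial\phi}{\partial\nu}>0\quad\mbox{on }\dO.
\]
The non resonant case $\beta_\Omega\neq1$ was treated by Umezu \cite{U1,U2}. For
$\beta_\Omega<1$, positive solutions exist for all $\lambda$. For $\beta_\Omega>1$,
they exist only for bounded $\lambda$, and a subcontinuum of $\cS$ runs from
$(0,1)$ back to $(0,0)$. At {\it resonance}, $\beta_\Omega=1$, both pictures occur,
and the sign of $pq-1$ decides between them. After partial results in \cite{U2},
Umezu obtained the following theorem \cite[Theorem 1.1]{U3}. Our purpose is to give
a simpler proof of it.

\begin{theorem}[Umezu]\label{mt}
Let $\beta_\Omega=1$.

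{\rm (I)} Let $pq>1$. For every $\lambda>0$ there are positive solutions
$\underline{U}_1$ and $\overline{U}_1$ of \eqref{p} such that
$0<\underline{U}_1\leq U\leq\overline{U}_1<1$ in $\Ob$ for each positive solution
$U$. Moreover:
\begin{enumerate}
\item the positive solution is unique for small $\lambda>0$;
\item $\overline{\cP}\cap\Gamma_0=\{(0,1)\}$;
\item if $(\lambda_n,u_n)\in\cP$ and $\lambda_n\to\infty$, then $u_n\to0$ and
$u_n/\|u_n\|\to\phi$ in $H^1(\Omega)$.
\end{enumerate}

{\rm (II)} Let $pq<1$. For small $\lambda>0$ there are two positive solutions with
$U_2<U_1$ in $\Ob$, and for large $\lambda$ there is none. Moreover:
\begin{enumerate}
\item $\overline{\cP}\cap\Gamma_0\subset\{(0,0),(0,1)\}$;
\item some subcontinuum $\cC^\ast\subset\cS$ contains $(0,0)$ and $(0,1)$, and all
its other points are positive solutions with $\lambda>0$.
\end{enumerate}

{\rm (III)} Let $pq=1$. For small $\lambda>0$ there is exactly one positive
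solution, which is positive in $\Ob$, and for large $\lambda$ there is none.
Moreover, there is $\underline{\lambda}>0$ such that:
\begin{enumerate}
\item $(0,1)$ is the only point of $\overline{\cP}\cap\Gamma_0$ with
$\lambda<\underline{\lambda}$; in particular, $\cS$ coincides with $\cZ$ near each
point of the segment $[0,\underline{\lambda})\times\{0\}$;
\item some subcontinuum $\cC^\ast\subset\cS$ contains this segment and $(0,1)$, and
$\lambda>0$ on $\cC^\ast\setminus\{(0,0),(0,1)\}$.
\end{enumerate}
\end{theorem}

\begin{rem}
(i) In \cite{U3}, assertion (I) is stated for those $U$ that are positive in $\Ob$,
and it is left open whether a positive solution can vanish at a boundary point.
Lemma~\ref{lem:T} shows that it cannot, whatever the value of $\beta_\Omega$. For
$\beta_\Omega<1$ this was proved in \cite{U2}.

(ii) For $pq=1$, \cite[Remark 1.2(ii)]{U3} asks for the point at which positive
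solutions leave the trivial line. We compute it in the appendix, which is not used
in the proof of Theorem~\ref{mt}.
\end{rem}

The main obstacle is that \eqref{p} has no linearization at $u=0$. The proof in
\cite{U3}, which is the only one we know of, perturbs both the boundary condition
and the equation, applies local and global bifurcation theorems to the perturbed
problem, and returns to \eqref{p} through two successive limits of continua. The
bounds that it needs are obtained by contradiction, case by case, from an orthogonal
decomposition of $H^1(\Omega)$ and a rescaling. We need none of these steps.

The paper is arranged as follows. In Section~\ref{sec:comp} we use the monotonicity
of $u\mapsto u^q$ to write \eqref{p} as a fixed point equation for a compact, order
preserving map. Section~\ref{sec:bounds} contains the key estimate
\[
c_0\,(1-M^{p-1})\,M^{1-pq}\leq\lambda\leq C_0\,M^{1-pq},\qquad M=\max_{\Ob}u,
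\]
valid for every positive solution. It expresses that $u$ has size $M^p$ on $\dO$,
while the flux $\lambda u^q$ of a small solution has size $M$. The limiting
behavior of positive solutions is deduced in Section~\ref{sec:limit}. In
Section~\ref{sec:cont} we prove (II) and (III) by continuing solutions from $(0,1)$,
so that no bifurcation from zero has to be analyzed. Assertion (I) is proved in
Section~\ref{sec:sub}.

Three ingredients are taken from \cite{U2,U3} and proved again below: the use of the
test functions $1$ and $\phi$ together with H\"older's inequality on $\dO$, the weak
convergence argument in Proposition~\ref{prop:infty}, and the subsolution in
Section~\ref{sec:sub}. The reduction to an order preserving map and the monotone
iteration are classical, see \cite{Am}. Apart from textbook linear theory
\cite{GT}, we quote only the linear H\"older estimate \eqref{holder} and the
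Leray--Schauder theorem (Theorem~\ref{thm:LS}).

\begin{description}
\item[Notation]
$\|u\|^2=\int_\Omega(|\nabla u|^2+u^2)$, $\|\cdot\|_\infty$ is the norm of $C(\Ob)$,
and $t^+=\max(t,0)$. We set $K=\{v\in C(\Ob):0\leq v\leq1\}$. The letters $c$ and
$C$ stand for positive constants that depend only on $\Omega$, $p$ and $q$. From
Section~\ref{sec:bounds} on, $\beta_\Omega=1$.
\end{description}

\section{Comparison approach}\label{sec:comp}

Put
\[
Lu=-\Delta u+pu,\qquad
B_\lambda u=\frac{\partial u}{\partial\nu}+\lambda(u^+)^q,\qquad
g(t)=(p+1)t-t^p,
\]
so that \eqref{p} reads $Lu=g(u)$, $B_\lambda u=0$. On $[0,1]$, the function $g$
increases from $0$ to $p$, and $pt\leq g(t)\leq(p+1)t$. For
$u,\varphi\in H^1(\Omega)$ let
\[
A_\lambda(u,\varphi)=\int_\Omega(\nabla u\nabla\varphi+pu\varphi)
+\lambda\int_{\dO}(u^+)^q\varphi .
\]
Given $\lambda\geq0$ and $v\in K$, we define $u=T_\lambda v\in H^1(\Omega)$ by
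\begin{align}\label{defT}
A_\lambda(u,\varphi)=\int_\Omega g(v)\varphi,\quad\varphi\in H^1(\Omega).
\end{align}
There is exactly one such $u$, because \eqref{defT} is the Euler equation of the
coercive, strictly convex $C^1$ functional
$\frac12\int_\Omega(|\nabla u|^2+pu^2)+\frac{\lambda}{q+1}\int_{\dO}(u^+)^{q+1}
-\int_\Omega g(v)u$.

\begin{lem}\label{lem:comp}
$T_\lambda v$ is nondecreasing in $v$. If $w\in C^2(\Ob)$ satisfies $Lw\geq g(v)$ in
$\Omega$ and $B_\lambda w\geq0$ on $\dO$, then $w\geq T_\lambda v$. The same holds
with these three inequalities reversed.
\end{lem}

\begin{proof}
Suppose that $A_\lambda(u_1,\varphi)\leq A_\lambda(u_2,\varphi)$ for all
$\varphi\geq0$. Since $t\mapsto(t^+)^q$ is nondecreasing, the choice
$\varphi=(u_1-u_2)^+$ gives $\|\varphi\|^2\leq0$, that is, $u_1\leq u_2$. All the
claims follow, because $g$ is increasing and
$A_\lambda(w,\varphi)=\int_\Omega(Lw)\varphi+\int_{\dO}(B_\lambda w)\varphi$.
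\end{proof}

We recall the H\"older estimate for the linear Neumann problem
(\cite[Proposition 3.6]{Ni}; it is elementary for $N=1$). There is
$\theta=\theta(\Omega)\in(0,1)$ such that each weak solution $u\in H^1(\Omega)$ of
$-\Delta u=f_1$ in $\Omega$, $\frac{\partial u}{\partial\nu}=f_2$ on $\dO$, with
bounded $f_1$ and $f_2$, belongs to $C^\theta(\Ob)$ and satisfies
\begin{align}\label{holder}
\|u\|_{C^\theta(\Ob)}\leq C\bigl(\|u\|_{L^2(\Omega)}+\|f_1\|_{L^\infty(\Omega)}
+\|f_2\|_{L^\infty(\dO)}\bigr).
\end{align}

\begin{lem}\label{lem:T}
Let $\Lambda>0$.
\begin{enumerate}
\item The map $(\lambda,v)\mapsto T_\lambda v$ is continuous from
$[0,\Lambda]\times K$ into $K$ and has relatively compact range.
\item In $\Ob$, we have $T_\lambda v<1$ if $\lambda>0$, and $T_\lambda v>0$ if
$v\neq0$.
\item The nonnegative solutions of \eqref{p} are exactly the fixed points of
$T_\lambda$ in $K$. Hence $\cS\cap\{\lambda\leq\Lambda\}$ is compact, and every
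nonzero nonnegative solution is positive in $\Ob$.
\item If $z\in K$ and $z\leq T_\lambda z$, then \eqref{p} has a smallest and a
largest solution $u\geq z$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Comparison with $w=0$ and $w=1$ gives $0\leq T_\lambda v\leq1$. By
\eqref{holder}, the range is then bounded in $C^\theta(\Ob)$, so it is a relatively
compact subset of $K$. Let $u_i=T_{\lambda_i}v_i$, $i=1,2$. Subtracting the two
equations and testing with $u_1-u_2$, we get
\[
\|u_1-u_2\|^2\leq\int_\Omega|g(v_1)-g(v_2)|+|\lambda_1-\lambda_2|\,|\dO|.
\]
So the map is continuous into $H^1(\Omega)$, and by the compactness also into
$C(\Ob)$.

(ii) The function $\omega(x)=\exp(\sqrt{p}\,x_1)$ satisfies $L\omega=0$. If
$\lambda>0$ and $\delta>0$ is small, then $w=1-\delta\omega$ has $Lw=p\geq g(v)$ and
$B_\lambda w>0$. Hence $T_\lambda v\leq w<1$.

If $v\neq0$, take a nonzero $\zeta\in C_c^\infty(\Omega)$ with $0\leq\zeta\leq g(v)$,
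and solve $Ly=\zeta$ in $\Omega$, $y=0$ on $\dO$. Then $y\geq0$ is smooth, and
$\frac{\partial y}{\partial\nu}<0$ by Hopf's lemma. For small $\delta>0$, the
function $w=y+\delta\omega$ has $Lw\leq g(v)$ and $B_\lambda w<0$. Hence
$T_\lambda v\geq w>0$.

(iii) Let $u$ be a nonnegative solution. Taking $\varphi=(u-1)^+$ in \eqref{weak}
gives $\int_\Omega(u^p-u)(u-1)^+\leq0$, so $u\leq1$, and $u\in K$ by \eqref{holder}.
For $u\in K$, \eqref{weak} is the same as \eqref{defT} with $v=u$. The remaining
claims follow from (i) and (ii).

(iv) The iterates $T_\lambda^nz$ increase and the iterates $T_\lambda^n1$ decrease.
By (i), both sequences converge uniformly to fixed points. Every fixed point
$u\geq z$ satisfies $T_\lambda^nz\leq u\leq T_\lambda^n1$ for all $n$.
\end{proof}

\section{A priori upper and lower bounds of $\lambda$}\label{sec:bounds}

Let $(\lambda,u)\in\cS$. We take $\varphi=1$ and $\varphi=\phi$ in \eqref{weak}.
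Since $-\Delta\phi=\phi$, Green's formula gives
$\int_\Omega(\nabla u\nabla\phi-u\phi)=-\int_{\dO}hu$, and we obtain
\begin{align}
\lambda\int_{\dO}u^q&=\int_\Omega(u-u^p),\label{id1}\\
\int_{\dO}hu&=\int_\Omega u^p\phi.\label{id2}
\end{align}
If $\lambda=0$, then by \eqref{id1} the continuous function $u\in K$ takes only the
values $0$ and $1$. Therefore
\begin{align}\label{neumann}
\cS\cap\{\lambda=0\}=\{(0,0),(0,1)\}.
\end{align}

\begin{prop}\label{prop:key}
There are constants $c_0,C_0>0$ such that every $(\lambda,u)\in\cP$ satisfies
\begin{align}\label{key}
c_0\,(1-M^{p-1})\,M^{1-pq}\leq\lambda\leq C_0\,M^{1-pq},
\quad\mbox{where } M=\|u\|_\infty\in(0,1].
\end{align}
\end{prop}

\begin{proof}
By \eqref{neumann}, we may assume that $\lambda>0$. We first bound the flux. Let
$\rho$ solve
\begin{align}\label{rho}
L\rho=p+1\ \mbox{ in }\Omega,\qquad \rho=0\ \mbox{ on }\dO,
\end{align}
and let $C_1=\max_{\dO}|\frac{\partial\rho}{\partial\nu}|$. The function
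$w=M\rho+(C_1M/\lambda)^{1/q}$ satisfies $Lw\geq(p+1)M\geq g(u)$ and
$B_\lambda w=M(\frac{\partial\rho}{\partial\nu}+C_1)\geq0$. Lemma~\ref{lem:comp}
gives $u\leq w$, and in particular
\begin{align}\label{flux}
\lambda u^q\leq C_1M\quad\mbox{on }\dO.
\end{align}
Now \eqref{holder} yields a bound in which $\lambda$ does not appear:
\begin{align}\label{CM}
\|u\|_{C^\theta(\Ob)}\leq CM.
\end{align}
Hence $u\geq M/2$ on $D=\{x\in\Omega:|x-x_0|<r\}$, where $u(x_0)=M$ and $r>0$ does
not depend on $(\lambda,u)$. Both $|D|$ and $\int_D\phi$ are positive continuous
functions of $x_0\in\Ob$, so
\[
\int_\Omega u\geq cM,\qquad cM^p\leq\int_\Omega u^p\phi\leq CM^p.
\]
As $c\leq h\leq C$, identity \eqref{id2} turns the second estimate into
\begin{align}\label{trace}
cM^p\leq\int_{\dO}u\leq CM^p.
\end{align}
From \eqref{trace} and \eqref{flux} we get $cM^p\leq C(M/\lambda)^{1/q}$, which is
the upper bound in \eqref{key}. From \eqref{id1}, H\"older's inequality and
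\eqref{trace} we get
\[
c(1-M^{p-1})M\leq\int_\Omega(u-u^p)=\lambda\int_{\dO}u^q
\leq C\lambda\Bigl(\int_{\dO}u\Bigr)^q\leq C\lambda M^{pq},
\]
which is the lower bound.
\end{proof}

\section{Limits of positive solutions}\label{sec:limit}

\subsection{The limit $\lambda\to0^+$}

Let $a=p^{-1/(p-1)}\in(0,1)$. The function $f(t)=t-t^p$ is strictly decreasing for
$t\geq a$.

\begin{prop}\label{prop:small}
There is $\underline{\lambda}>0$ with the following properties for
$0\leq\lambda\leq\underline{\lambda}$.
\begin{enumerate}
\item Problem \eqref{p} has exactly one solution $U_1$ with $U_1>a$ in $\Ob$, and
all other nonnegative solutions satisfy $\|u\|_\infty<a$.
\item If $pq\geq1$, then $U_1$ is the only positive solution.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The set of $(\lambda,u)\in\cS$ with $\lambda\leq1$ and
$\min u\leq a\leq\max u$ is compact, and by \eqref{neumann} it has no point with
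$\lambda=0$. So for small $\lambda$, each solution satisfies $\min u>a$ or
$\max u<a$. Since $T_0a=g(a)/p>a$, we have $T_\lambda a\geq a$ for small $\lambda$,
and Lemma~\ref{lem:T}(iv) provides a solution of the first kind. If $u$ and $v$ are
two such solutions, then
\[
0\leq\int_\Omega|\nabla(u-v)|^2+\lambda\int_{\dO}(u^q-v^q)(u-v)
=\int_\Omega\bigl(f(u)-f(v)\bigr)(u-v),
\]
which forces $u=v$.

(ii) If $pq\geq1$, then by \eqref{key} a positive solution with $M<a$ requires
$\lambda\geq c_0(1-a^{p-1})$. We take $\underline{\lambda}$ below this number.
\end{proof}

\subsection{The limit $\|u\|_\infty\to0$}

Since $\cS$ is closed, \eqref{neumann} gives
$\overline{\cP}\cap\Gamma_0=\{(0,1)\}\cup(\overline{\cP}\cap\cZ)$. Letting $M\to0$
in \eqref{key}, we find that
\begin{align}\label{bif}
\overline{\cP}\cap\cZ\subset
\begin{cases}
\emptyset & \mbox{if } pq>1,\\
\{(0,0)\} & \mbox{if } pq<1,\\
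[c_0,C_0]\times\{0\} & \mbox{if } pq=1.
\end{cases}
\end{align}
In the last case $\underline{\lambda}<c_0$ by our choice. This proves assertions
(I-ii), (II-i) and (III-i) of Theorem~\ref{mt}.

\subsection{The limit $\lambda\to\infty$}

\begin{prop}\label{prop:infty}
Let $pq>1$. If $(\lambda_n,u_n)\in\cP$ and $\lambda_n\to\infty$, then $u_n\to0$ and
$w_n:=u_n/\|u_n\|\to\phi$ in $H^1(\Omega)$.
\end{prop}

\begin{proof}
Taking $\varphi=u$ in \eqref{weak} and using $u^{q+1}\geq u^2$, we obtain
\begin{align}\label{energy}
\|u\|^2+\lambda\int_{\dO}u^2\leq2\int_\Omega u^2\quad\mbox{for }(\lambda,u)\in\cS.
\end{align}
By \eqref{key}, $\|u_n\|_\infty\to0$, and so $\|u_n\|\to0$. Let $w\geq0$ be the weak
limit in $H^1(\Omega)$ of a subsequence of $w_n$. The convergence is strong in
$L^2(\Omega)$ and $L^2(\dO)$. Dividing \eqref{energy} by $\|u_n\|^2$, we see that
$w\in H^1_0(\Omega)$ and
\[
1\leq2\int_\Omega w^2\leq\|w\|^2\leq1,
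\]
where the middle inequality holds because $\beta_\Omega=1$. Equality throughout
shows that $w=\phi$ and that the convergence is strong in $H^1(\Omega)$. As the
limit is always $\phi$, the whole sequence converges.
\end{proof}

\section{Bounded subcontinua: case $pq\leq1$}\label{sec:cont}

Let $pq\leq1$. By \eqref{key}, there is no positive solution for
$\lambda\geq\overline{\lambda}:=2C_0$. We use the following special case of the
continuation theorem of \cite{LS}, see also \cite{Ma}.

\begin{theorem}[Leray--Schauder]\label{thm:LS}
Let $X$ be a Banach space, and let $F:[t_0,t_1]\times X\to X$ be a continuous map
with relatively compact range such that $F(t_0,\cdot)$ is constant. Then
$\{(t,v):F(t,v)=v\}$ contains a compact connected set that meets both
$\{t_0\}\times X$ and $\{t_1\}\times X$.
\end{theorem}

We must prevent the connected set from being just the trivial line. To this end, we
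first deform $T_0$ to the constant map $1$. The deformation keeps the fixed point
$1$ and destroys the fixed point $0$.

\begin{prop}\label{prop:cont}
There is a compact connected set $\cC\subset\cS$ that contains $(0,1)$ and
$(\overline{\lambda},0)$.
\end{prop}

\begin{proof}
For $v\in C(\Ob)$, let $\hat v=\min(v^+,1)\in K$ and
\[
F(t,v)=
\begin{cases}
1-(1+t)(1-T_0\hat v) & \mbox{if } -1\leq t\leq0,\\
T_t\hat v & \mbox{if } 0\leq t\leq\overline{\lambda}.
\end{cases}
\]
By Lemma~\ref{lem:T}(i), $F$ takes values in $K$ and satisfies the hypotheses of
Theorem~\ref{thm:LS}. Suppose that $F(t,v)=v$, so that $v=\hat v$. If $t\geq0$, then
$(t,v)\in\cS$; in particular, $v=0$ if $t=\overline{\lambda}$. Let $t<0$. Taking
$\varphi=1$ in \eqref{defT} gives
$\int_\Omega T_0v=\frac1p\int_\Omega g(v)\geq\int_\Omega v$. Hence
\[
\int_\Omega(1-v)=(1+t)\int_\Omega(1-T_0v)\leq(1+t)\int_\Omega(1-v),
\]
and so $v=1$. Thus the set given by Theorem~\ref{thm:LS} contains $(-1,1)$ and
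$(\overline{\lambda},0)$, and its image $\cC$ under $(t,v)\mapsto(t^+,v)$ has the
required properties.
\end{proof}

\begin{proof}[Proof of assertions {\rm (II)} and {\rm (III)} of Theorem~\ref{mt}]
We have already proved (II-i), (III-i) and the nonexistence for large $\lambda$.

Let $pq=1$. The claim for small $\lambda$ is Proposition~\ref{prop:small}. The set
$\cC^\ast=\cC\cup([0,\overline{\lambda}]\times\{0\})$ is compact and connected, and
it satisfies (III-ii) by \eqref{neumann}.

Let $pq<1$. Define $R:\cS\to\cS$ to be the identity on $\overline{\cP}$ and the
constant $(0,0)$ on $\cZ$. These two closed sets cover $\cS$, and by \eqref{bif} the
two definitions agree on their intersection. So $R$ is continuous. Therefore
$\cC^\ast=R(\cC)$ is a compact connected subset of $\cP\cup\{(0,0)\}$ that contains
$(0,0)$ and $(0,1)$. Together with \eqref{neumann}, this proves (II-ii).

It remains to find $U_2$. Fix $0<\mu\leq\underline{\lambda}$. The continuous
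function $\max(\lambda/\mu,\|u\|_\infty/a)$ equals $0$ at $(0,0)$ and exceeds $1$ at
$(0,1)$. So it equals $1$ at some point $(\lambda,U_2)\in\cC^\ast$. There
$\lambda\leq\mu$, and Proposition~\ref{prop:small}(i) excludes $\|U_2\|_\infty=a$.
Hence $\lambda=\mu$, and $U_2$ is a positive solution with $U_2<a<U_1$ in $\Ob$.
\end{proof}

\section{Minimal and maximal positive solutions: case $pq>1$}\label{sec:sub}

\begin{proof}[Proof of assertion {\rm (I)} of Theorem~\ref{mt}]
Assertions (I-i) to (I-iii) were proved in Section~\ref{sec:limit}. Fix $\lambda>0$.
By \eqref{bif} and Lemma~\ref{lem:T}(iii), the positive solutions for this $\lambda$
form a compact (a priori possibly empty) set of functions that are positive in
$\Ob$. So they have a common lower bound $m\in(0,1)$.

As in \cite[Lemma 6.1]{U3}, choose $\frac1q-1<\tau<p-1$ and let
$z=\varepsilon(\phi+\varepsilon^\tau)$. For small $\varepsilon>0$, we have
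$0<z\leq m$ in $\Ob$ and
\[
Lz-g(z)=-\varepsilon^{1+\tau}+\varepsilon^p(\phi+\varepsilon^\tau)^p<0,\qquad
B_\lambda z=-\varepsilon h+\lambda\varepsilon^{(1+\tau)q}<0.
\]
Thus $z\leq T_\lambda z$ by Lemma~\ref{lem:comp}. By Lemma~\ref{lem:T}(iv), there
are a smallest solution $\underline{U}_1$ and a largest solution $\overline{U}_1$
above $z$. Every positive solution lies above $m\geq z$, hence between these two.
Finally, $\overline{U}_1<1$ in $\Ob$ by Lemma~\ref{lem:T}(ii). This completes the
proof of Theorem~\ref{mt}.
\end{proof}

\appendix

\section{The bifurcation point for $pq=1$}

A sharper form of the barrier used for \eqref{flux} answers the question in
\cite[Remark 1.2(ii)]{U3}.

\begin{prop}
Let $\beta_\Omega=1$ and $pq=1$. Then
$\overline{\cP}\cap\cZ=\{(\lambda^\ast,0)\}$, where
\[
\lambda^\ast=\left(\frac{\int_{\dO}h^{p+1}}{\int_\Omega\phi^{p+1}}\right)^{1/p}.
\]
\end{prop}

\begin{proof}
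The connected set $\cC$ is covered by the closed sets $\overline{\cP}$ and $\cZ$ and
meets both, so they intersect. Let $(\lambda_n,u_n)\in\cP$ converge to
$(\lambda,0)$. Then $\lambda>0$ by \eqref{bif}, and we must show that
$\lambda=\lambda^\ast$. The formula does not depend on the normalization of $\phi$,
so we now take $\|\phi\|_\infty=1$.

Put $M_n=\|u_n\|_\infty$, $w_n=u_n/M_n$ and $k_n=(M_n/\lambda_n)^p=o(M_n)$. By
\eqref{CM} and \eqref{energy}, $w_n$ is bounded in $C^\theta(\Ob)$ and in
$H^1(\Omega)$, and by \eqref{flux}, $w_n\to0$ on $\dO$. So each uniform limit point
$w$ lies in $H^1_0(\Omega)$ and satisfies $-\Delta w=w$, $w\geq0$ and
$\|w\|_\infty=1$. Therefore $\delta_n:=\|w_n-\phi\|_\infty\to0$.

Given $\eta>0$, let $\chi$ solve $L\chi=0$ in $\Omega$, $\chi=(h+\eta)^p$ on $\dO$.
With $\rho$ from \eqref{rho}, set $W_n=M_n(\phi+\delta_n\rho)+k_n\chi$. Since
$\lambda_nk_n^q=M_n$, we have
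\[
LW_n=(p+1)M_n(\phi+\delta_n)\geq g(u_n),\qquad
B_{\lambda_n}W_n=M_n\bigl(\eta+o(1)\bigr)\ \mbox{ uniformly on }\dO.
\]
For large $n$, Lemma~\ref{lem:comp} gives $u_n\leq W_n$. On $\dO$ this means that
$\xi_n:=\lambda_nu_n^q/M_n\leq h+\eta$. Hence $(\xi_n-h)^+\to0$ uniformly. On the
other hand, \eqref{id1} gives $\int_{\dO}\xi_n\to\int_\Omega\phi=\int_{\dO}h$. So the
uniformly bounded sequence $\xi_n$ converges to $h$ in $L^1(\dO)$. Finally,
\eqref{id2} can be written as
\[
\int_{\dO}h\,\xi_n^p=\lambda_n^p\int_\Omega w_n^p\phi,
\]
and in the limit we obtain $\lambda=\lambda^\ast$.
\end{proof}

\end{document}
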